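\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The proportion of local maxima among the critical points of a stationary Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of decay with dimension of the proportion of critical points that are local maxima is determined for all smooth stationary Gaussian fields. With no assumption of isotropy, it is shown that in $d$ dimensions this proportion lies between $e^{-3d/2}$ and $2^{-d/2}$. Local maxima are thus always exponentially rare, and never as rare as a Hessian with independent entries would suggest. Saddles of low index are also exponentially rare. The value $2^{-d}$, obtained by tossing a coin for each eigenvalue, is shown not to be an upper bound, even on the exponential scale. The probability that the Hessian at a fixed location is negative definite is at least $e^{-2d}$, and the constant 2 is optimal. Exponential lower bounds are also proved for nonstationary fields whose induced metric has nonnegative curvature. The results are applied to random oscillator networks on arbitrary graphs.
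\end{abstract}

\section{Introduction}

A basic question about a smooth random function of many variables is how many of its critical points are local extrema rather than saddles. The answer measures how many of the equilibria of a random potential are stable [Aazami and Easther (2006)], and it underlies the view that saddles are the main obstacle in high-dimensional optimization [Dauphin et al.\ (2014)]. Three different answers are in use. If the $d$ eigenvalues of the Hessian had independent signs, the proportion of maxima would be $2^{-d}$. If its entries were independent, as in the Gaussian orthogonal ensemble (GOE), the proportion would decay like $e^{-cd^2}$ [Aazami and Easther (2006), Dean and Majumdar (2006)]. For an isotropic Gaussian field it is $e^{-d+o(d)}$ [Bray and Dean (2007), Fyodorov and Williams (2007)]. This paper determines which orders of decay are possible for a general stationary Gaussian field.

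In one and two dimensions the proportion is $1/2$ and $1/4$, whatever the spectrum [Longuet-Higgins (1957)]. In higher dimensions the available computations rely on isotropy, which reduces the Hessian to a randomly shifted GOE matrix [Bardeen et al.\ (1986), Fyodorov (2004), Easther, Guth and Masoumi (2016), Cheng and Schwartzman (2018), Kuriki, Matsubara and Iso (2026)]. Ben Arous, Bourgade and McKenna (2024) went beyond invariant ensembles by means of the matrix Dyson equation, for models in which isotropic noise is combined with a deterministic quadratic form. Cheng, Yu and Cao (2026) treat general Gaussian fields on surfaces.

These results leave out most stationary fields. A random trigonometric polynomial with an arbitrary set of frequencies, for instance, has a Hessian that may be sparse, strongly correlated and supported on a small subspace of the symmetric matrices. There is then no eigenvalue density to integrate. To our knowledge, it was not known whether the proportion of maxima tends to zero uniformly over such fields, nor whether it can decay faster than exponentially.

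This article settles both questions: the proportion lies between $e^{-3d/2}$ and $2^{-d/2}$, for every spectrum and every $d$. The argument has four steps:
\begin{enumerate}
\item[(1)] \textit{Palm distribution}: the Kac--Rice formula expresses the proportion as a ratio of two expected determinants.
\item[(2)] \textit{Normalization}: a linear change of coordinates makes the Hessian a contraction of a standard Gaussian vector.
\item[(3)] \textit{Lower bound}: the determinant, restricted to definite matrices, is a subharmonic function of that vector, and hypercontractivity applies to it.
\item[(4)] \textit{Upper bound}: a transportation inequality compares the Hessian at a maximum with the Hessian at a fixed location.
\end{enumerate}
The normalization in step (2) is a case of the change of density of Lewis (1978). Step (3) adapts a standard comparison between the $L^1$ and $L^2$ norms of polynomials [O'Donnell (2014), Chapter 9]. Step (4) uses the inequality of Talagrand (1996) after a linear substitution, in the spirit of the dimensional refinements of Bolley, Gentil and Guillin (2018).

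The main obstacle in step (4) is that the eigenvalue distribution of the Hessian is unknown. It is avoided because the function of the eigenvalues that has to be averaged has an even part that is exactly quadratic. Only a second moment is needed, and step (2) supplies it.

The exponential rate itself depends on the spectrum. Isotropic fields have fewer maxima than the coin-tossing rule predicts, and it is natural to guess that the rule gives an upper bound. We show that this guess fails for a sum of four plane waves in three dimensions, and hence fails by an exponential factor in high dimensions.

\section{Theory}
\subsection{The model}
Let $z(t)$, $t\in\R^d$, be a zero-mean Gaussian field. Except in Section \ref{secnonstat}, we assume the following condition.
\begin{enumerate}
\item[(C1)] The field is stationary, its paths are three times continuously differentiable, and $\nabla z(0)$ has a nonsingular covariance matrix.
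\end{enumerate}
If $\nu$ is the spectral measure, the last requirement says that $\nu$ is not carried by a hyperplane through the origin. The measure may be discrete, and the distribution of the Hessian may be degenerate.

Write $H=-\nabla^2z(0)$. For symmetric matrices let $\langle X,Y\rangle=\tr(XY)$ and $\|X\|^2=\langle X,X\rangle$, and let $\ind X$ be the number of negative eigenvalues of $X$. The matrix $H$ is Gaussian with mean zero, is independent of $\nabla z(0)$, and satisfies
\begin{equation}\label{eqcov}
\E[\langle X,H\rangle\langle Y,H\rangle]=\int(\omega^TX\omega)(\omega^TY\omega)\,\nu(d\omega).
\end{equation}

\subsection{The index of a typical critical point}
For a bounded open set $D$, let $N_k(D)$ be the number of critical points $t\in D$ with $\ind[-\nabla^2z(t)]=k$, and let $N(D)=\sum_kN_k(D)$. Thus $N_0$ counts local maxima. The proportion of critical points of index $k$ is
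\[
\pi_k=\frac{\E[N_k(D)]}{\E[N(D)]}.
\]
It does not depend on $D$. For an ergodic field, it is also the almost sure limit of $N_k(D)/N(D)$ along expanding cubes. Since $-z$ has the same law as $z$, we have $\pi_k=\pi_{d-k}$, and every statement about maxima applies to minima.

We use the Kac--Rice formula in the following form [Aza\"is and Wschebor (2009), Theorems 6.2 and 6.4 and Proposition 6.5].

\begin{prop}\label{propKR}
Let $z$ be a zero-mean Gaussian field with $C^3$ paths such that $\nabla z(t)$ has a density $p_t$ for each $t$. Let $H_t$ have the conditional law of $-\nabla^2z(t)$ given $\nabla z(t)=0$. Then almost surely all critical points are nondegenerate, and
\[
\E[N_k(D)]=\int_Dp_t(0)\,\E[|\det H_t|\,1(\ind H_t=k)]\,dt.
\]
In particular, under \textup{(C1)},
\begin{equation}\label{eqpalm}
\pi_k=\frac{\E[|\det H|\,1(\ind H=k)]}{\E|\det H|}.
\end{equation}
\end{prop}

\subsection{Local maxima}
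The main result is nonasymptotic and involves no feature of the spectrum.

\begin{theorem}\label{thmmain}
Under condition \textup{(C1)}, for every $d\ge1$,
\[
e^{-3d/2}\le\pi_0\le2^{-d/2}.
\]
\end{theorem}

The two bounds are proved in Sections \ref{seclower} and \ref{secupper}. Together they show that $\log(1/\pi_0)$ is of exact order $d$, uniformly over all stationary Gaussian fields.

\subsection{Saddles of low index}
The upper bound extends to critical points with a small fraction of ascending directions.

\begin{theorem}\label{thmindex}
Under condition \textup{(C1)}, for $0\le k\le d$,
\[
\pi_0+\cdots+\pi_k\le2^{-d/2}\exp\Bigl(\frac{13}{4}\sqrt{kd}\Bigr).
\]
In particular, the left-hand side is at most $e^{-d/50}$ if $k\le d/100$.
\end{theorem}

Section \ref{secupper} contains the proof. By symmetry, outside a proportion $2e^{-d/50}$ of the critical points, the Hessian has more than $d/100$ eigenvalues of each sign.

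\subsection{Concavity at a fixed location}
Random matrix arguments often omit the determinant in (\ref{eqpalm}) and work with
\[
q=\P(H\text{ is positive definite}).
\]
This is the expected fraction of space on which the Hessian of the field is negative definite. For a GOE matrix the corresponding probability is $\exp[-(\frac14\log3+o(1))d^2]$ [Dean and Majumdar (2006)]. No stationary Gaussian field behaves in this way.

\begin{theorem}\label{thmq}
Under condition \textup{(C1)}, for every $d\ge1$,
\[
e^{-2d}\le q\le2^{-d/2}.
\]
For isotropic fields $q=e^{-2d+o(d)}$, so the constant $2$ in the lower bound cannot be reduced.
\end{theorem}

The bounds are proved together with those of Theorem \ref{thmmain}, and the last assertion is proved in Section \ref{secexproofs}. On the exponential scale, isotropic fields are therefore the least often concave among all stationary Gaussian fields.

\subsection{Nonstationary fields}\label{secnonstat}
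Now let $z$ be a zero-mean Gaussian field on a compact $d$-dimensional manifold $\mathcal M$ without boundary, and define $H_t$ in local coordinates as in Proposition \ref{propKR}. Consider the following condition.
\begin{enumerate}
\item[(C2)] The paths are $C^3$, the gradient is nondegenerate at every point, and each $H=H_t$ satisfies
\begin{equation}\label{eqcurv}
\E[(u^THu)(v^THv)]\ge\E[(u^THv)^2],\qquad u,v\in\R^d.
\end{equation}
\end{enumerate}
By the Gauss equation, (\ref{eqcurv}) says that the metric $\E[dz\otimes dz]$ induced by the field has nonnegative sectional curvature [Adler and Taylor (2007), Section 12.2]. For a stationary field it holds with equality, by (\ref{eqcov}).

\begin{theorem}\label{thmcurv}
Under condition \textup{(C2)}, $\E[N_0(\mathcal M)]\ge(2e)^{-d}\,\E[N(\mathcal M)]$.
\end{theorem}

See Section \ref{seclower} for the proof. There is no exponential upper bound in this generality. The quadratic form of a GOE matrix, restricted to the $d$-dimensional unit sphere, satisfies (C2) and has $2(d+1)$ critical points, two of which are maxima.

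\section{Dependence on the spectrum}
\subsection{Isotropic and additive fields}

\begin{example}[Isotropic fields]\label{exiso}
If $\nu$ is rotation invariant, (\ref{eqcov}) shows that $H$ is distributed as a multiple of $\zeta I-W$. Here $\zeta$ is standard normal and $W$ is an independent GOE matrix with off-diagonal variance 1. In this case $\pi_0=(29-6\sqrt6)/116\approx0.1233$ for $d=3$ [Bardeen et al.\ (1986)], and $\pi_0=e^{-d+o(d)}$ for large $d$ [Bray and Dean (2007), Fyodorov and Williams (2007)].
\end{example}

\begin{example}[Additive fields]\label{exadd}
Let $z(t,t')=z_1(t)+z_2(t')$, where $z_1$ and $z_2$ are independent and satisfy (C1). The Hessian has two independent diagonal blocks, so by (\ref{eqpalm}) the proportion of maxima of $z$ is the product of those of $z_1$ and $z_2$. A sum of $d$ independent one-dimensional processes has $\pi_0=2^{-d}$.
\end{example}

\subsection{Failure of the coin-tossing bound}
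Let $v_1,v_2,v_3$ be the coordinate vectors of $\R^3$, let $v_4=v_1+v_2+v_3$, and define
\begin{equation}\label{eqfour}
z(t)=\sum_{i=1}^4[\xi_i\cos(v_i^Tt)+\eta_i\sin(v_i^Tt)],
\end{equation}
where the $\xi_i$ and $\eta_i$ are independent standard normal variables.

\begin{prop}\label{propfour}
The field (\ref{eqfour}) satisfies \textup{(C1)} and has $\pi_0>1/8$.
\end{prop}

Let $\pi^+(d)$ and $\pi^-(d)$ be the supremum and infimum of $\pi_0$ over all fields on $\R^d$ satisfying (C1).

\begin{cor}\label{corrates}
The limits $\rho^\pm=\lim_{d\to\infty}\pi^\pm(d)^{1/d}$ exist and satisfy
\[
\rho^-\ge e^{-3/2},\qquad \tfrac12<\rho^+\le\tfrac1{\sqrt2}.
\]
\end{cor}

Both statements are proved in Section \ref{secexproofs}. The isotropic rate quoted in Example \ref{exiso} gives in addition $\rho^-\le e^{-1}$.

\section{Network example}
Consider a connected graph with vertices $0,1,\ldots,d$ and positive edge weights $\sigma_{ij}$. Attach a phase $t_i$ to each vertex, fix $t_0=0$, and let
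\[
z(t)=\sum_{\text{edges }ij}\sigma_{ij}[\xi_{ij}\cos(t_i-t_j)+\eta_{ij}\sin(t_i-t_j)],
\]
with independent standard normal coefficients. This is the energy of a network of oscillators with random coupling strengths and uniform phase shifts. Its critical points on the torus are the equilibria, and its local minima are the stable ones.

The frequencies are the signed incidence vectors of the edges. They span $\R^d$ because the graph is connected, so (C1) holds. The Hessian is a reduced graph Laplacian with Gaussian weights, and its spectrum depends heavily on the graph. Nevertheless, by Theorem \ref{thmmain}, the expected number of stable equilibria is between $e^{-3d/2}$ and $2^{-d/2}$ times the expected number of all equilibria, for every graph and all weights. After a linear change of variables, a tree gives an additive field, with ratio exactly $2^{-d}$. The four-cycle with unit weights gives (\ref{eqfour}).

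\section{Discussion}
Stationarity enters the proofs through the symmetry of the covariance $\E[H_{ij}H_{kl}]$ in all four indices. This symmetry equates the variance of $\tr H$, which moves all eigenvalues together, with $\E\|H\|^2$, which controls their spread. A shift large enough to make the Hessian definite therefore has a cost that is exponential in $d$. For a GOE matrix the first quantity is smaller than the second by a factor of order $d$, which explains why that model is misleading here. The role of the trace was already recognized for isotropic fields by Bray and Dean (2007) and by Easther, Guth and Masoumi (2016).

The order of decay is settled, but the extreme rates $\rho^-$ and $\rho^+$ are not identified. Nor do we know whether the upper bound in Theorem \ref{thmq} can be lowered to $2^{-d}$. Finally, Theorem \ref{thmindex} keeps the index of a typical critical point away from $0$ and $d$, but it does not show that the index concentrates at $d/2$, as it does for isotropic and for fully additive fields.

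\section{Technical details}
\subsection{Supporting results}
Throughout, $\xi$ is a standard Gaussian vector in $\R^m$. Any zero-mean Gaussian symmetric matrix has the law of $H(\xi)$, where
\[
H(x)=\sum_{i=1}^mx_iA_i
\]
for some symmetric matrices $A_i$. Define
\[
h(x)=\det H(x),\qquad K=\{x:H(x)\text{ is positive definite}\},\qquad h_+=h1_K.
\]
Let $B$ be the $m\times m$ matrix with entries $\langle A_i,A_j\rangle$, so that $x^TBy=\langle H(x),H(y)\rangle$ and $\tr B=\E\|H\|^2$.

\begin{lemma}\label{lemrank}
Under \textup{(C1)} one can take $A_i=v_iv_i^T$, where $v_1,\ldots,v_m$ span $\R^d$. In that case
\begin{equation}\label{eqCB}
h(x)=\sum_{|J|=d}c_J\prod_{i\in J}x_i,\qquad c_J=\det(v_i:i\in J)^2,
\end{equation}
and $h$ is not identically zero.
\end{lemma}

\begin{proof}
The measure $|\omega|^4\nu(d\omega)$ is finite and nonzero. Hence the tensor $\int\omega^{\otimes4}\nu(d\omega)$ is a positive multiple of a point in the convex hull of the compact set $\{u^{\otimes4}:|u|=1\}$. It therefore equals a finite sum $\sum_iv_i^{\otimes4}$, and $\sum_i\xi_iv_iv_i^T$ has covariance (\ref{eqcov}). If $u$ is orthogonal to every $v_i$, then $\int(u^T\omega)^4\nu(d\omega)=0$, so $u=0$ by (C1). Equation (\ref{eqCB}) is the Cauchy--Binet formula.
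\end{proof}

Replacing $H$ by $PHP^T$, with $P$ invertible, preserves the index and multiplies $h$ by a positive constant. It also preserves (\ref{eqcurv}) and the rank-one form of Lemma \ref{lemrank}. We are free to make such a replacement in all the theorems.

\begin{lemma}\label{lemnorm}
Suppose that (\ref{eqcurv}) holds and that $h$ is not identically zero. After a replacement as above, the vector $a=(\tr A_1,\ldots,\tr A_m)$ satisfies $H(a)=I$ and $|a|^2=d$. Moreover,
\begin{equation}\label{eqcontract}
\|H(x)\|\le|x|\quad\text{for all }x,\qquad\tr B\le d.
\end{equation}
If equality always holds in (\ref{eqcurv}), then $\tr B=d$.
\end{lemma}

\begin{proof}
In any orthonormal basis, (\ref{eqcurv}) gives
\begin{equation}\label{eqw}
w_{jl}:=\E[H_{jj}H_{ll}]\ge\E[H_{jl}^2]\ge0.
\end{equation}

(1) We first show that $K$ is nonempty. Otherwise the subspace $H(\R^m)$ misses the open cone of positive definite matrices. By separation, there is a nonzero positive semidefinite $X$ with $\langle X,H\rangle=0$ almost surely. Work in an eigenbasis of $X$, with eigenvalues $s_j\ge0$ and $s_1>0$. Then $0=\sum_{j,l}s_js_lw_{jl}\ge s_1^2w_{11}$, so $H_{11}=0$ almost surely. By (\ref{eqw}), the whole first row of $H$ vanishes, contrary to the assumption on $h$.

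(2) The function $\log h(x)-|x|^2/2$ tends to $-\infty$ at the boundary of $K$ and at infinity. It thus has a maximizer $a\in K$. Take $P=H(a)^{-1/2}$, which changes this function by a constant and gives $H(a)=I$. The first-order condition at $a$ now reads $a_i=\tr A_i$. Hence $a^Tx=\tr H(x)$ for all $x$, and in particular $|a|^2=d$.

(3) We have $\E[H\tr H]=\sum_ia_iA_i=I$. In every orthonormal basis, the symmetric nonnegative matrix $(w_{jl})$ therefore has row sums equal to 1. For a symmetric $X$ with eigenvalues $s_j$, a computation in its eigenbasis gives
\[
\sum_i\langle X,A_i\rangle^2=\E[\langle X,H\rangle^2]=\sum_{j,l}s_js_lw_{jl}\le\sum_js_j^2=\|X\|^2.
\]
So the adjoint of $x\mapsto H(x)$ is a contraction, and hence so is the map itself. Finally, $\tr B=\sum_{j,l}\E[H_{jl}^2]\le\sum_{j,l}w_{jl}=d$, with equality if (\ref{eqcurv}) is an equality.
\end{proof}

From now on $H$ is normalized as in Lemma \ref{lemnorm}. By (\ref{eqcontract}), the eigenvalues $b_1,\ldots,b_m$ of $B$ lie in $[0,1]$. Under (C1) we use the rank-one form, so that $a_i=|v_i|^2$ and $\sum_ib_i=d$.

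\begin{lemma}\label{lemtotal}
\textup{(1)} Under \textup{(C1)}, $e^{-d/2}\le\E|h(\xi)|\le1$ and $\E[\tr H^4]\le3d$.

\textup{(2)} Under the assumptions of Lemma \ref{lemnorm}, $\E|h(\xi)|\le(4/e)^{d/2}$.
\end{lemma}

\begin{proof}
(1) With $\mathrm i=\sqrt{-1}$, we have $\E[\xi_je^{\mathrm ia_j\xi_j}]=\mathrm ia_je^{-a_j^2/2}$. Applying this to each monomial in (\ref{eqCB}) gives
\[
\E[h(\xi)e^{\mathrm ia^T\xi}]=\mathrm i^dh(a)e^{-|a|^2/2}=\mathrm i^de^{-d/2},
\]
which proves the lower bound. The monomials in (\ref{eqCB}) are orthonormal, and $c_J\le\prod_{i\in J}a_i$ by Hadamard's inequality. Thus
\[
\E[h(\xi)^2]=\sum_Jc_J^2\le\sum_Jc_J\prod_{i\in J}a_i=h(a)=1.
\]
By Wick's formula and the inequality $(v_i^Tv_j)^2\le a_ia_j$,
\[
\E[\tr H^4]=\sum_{i,j}[2a_ia_j(v_i^Tv_j)^2+(v_i^Tv_j)^4]\le3\|H(a)\|^2=3d.
\]

(2) For real $\lambda$ we have $|\lambda|\le(2/e)^{1/2}e^{\lambda^2/4}$. Applied to the eigenvalues, this gives $|\det H|\le(2/e)^{d/2}e^{\|H\|^2/4}$. Since $1-b/2\ge2^{-b}$ on $[0,1]$,
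\[
\E e^{\|H\|^2/4}=\prod_i(1-b_i/2)^{-1/2}\le2^{(\tr B)/2}\le2^{d/2}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}\label{seclower}
Let $\|\cdot\|_p$ denote the $L^p$ norm for standard Gaussian measure, and let $T_\rho g(x)=\E g(\rho x+\sqrt{1-\rho^2}\,\xi)$. The hypercontractive inequality of Nelson (1973) states that $\|T_\rho g\|_p\le\|g\|_2$ for $p>2$ and $\rho=(p-1)^{-1/2}$.

\begin{lemma}\label{lemlower}
Under the assumptions of Lemma \ref{lemnorm},
\[
\E[h_+(\xi)]\ge e^{-3d/2},\qquad\P(\xi\in K)\ge e^{-2d}.
\]
\end{lemma}

\begin{proof}
(1) Fix $x\in K$ and write $R=H(x)^{-1}=\sum_ju_ju_j^T$. Differentiating the determinant twice,
\begin{align*}
\frac{\Delta h(x)}{h(x)}&=\sum_i\{[\tr(RA_i)]^2-\tr(RA_iRA_i)\}\\
&=\sum_{j,l}\E[(u_j^THu_j)(u_l^THu_l)-(u_j^THu_l)^2]\ge0,
\end{align*}
where $H=H(\xi)$ in the second line. The function $h_+$ is continuous, because $h$ vanishes on the boundary of $K$. It satisfies the local sub-mean value inequality on $K$ by the last display. It does so off $K$ because it is nonnegative everywhere and zero there. Hence $h_+$ is subharmonic on $\R^m$, and averaging over spheres gives
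\begin{equation}\label{eqsub}
\E[h_+(x+\sigma\xi)]\ge h_+(x),\qquad x\in\R^m,\ \sigma\ge0.
\end{equation}

(2) Since $h_+$ is positively homogeneous of degree $d$, (\ref{eqsub}) implies $T_\rho h_+\ge\rho^dh_+\ge0$. Hypercontractivity then gives $\|h_+\|_p\le(p-1)^{d/2}\|h_+\|_2$ for $p>2$. By H\"older's inequality, $\|h_+\|_2\le\|h_+\|_1^\theta\|h_+\|_p^{1-\theta}$ with $\theta=(p-2)/(2p-2)$. Combining the two,
\[
\|h_+\|_2\le(p-1)^{dp/(2p-4)}\|h_+\|_1.
\]
Letting $p\downarrow2$ yields
\begin{equation}\label{eqL1L2}
\|h_+\|_2\le e^d\|h_+\|_1.
\end{equation}
The Cauchy--Schwarz inequality gives $\|h_+\|_1^2\le\P(\xi\in K)\|h_+\|_2^2$, and the bound on $\P(\xi\in K)$ follows.

(3) Apply (\ref{eqsub}) at $x=a$ with $\sigma=1$. Since $|a|^2=d$,
\[
1=h_+(a)\le\E[h_+(a+\xi)]=\E[h_+(\xi)e^{a^T\xi-d/2}]\le e^{d/2}\|h_+\|_2.
\]
Together with (\ref{eqL1L2}), this gives $\|h_+\|_1\ge e^{-3d/2}$.
\end{proof}

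\begin{proof}[Proof of the lower bounds in Theorems \ref{thmmain} and \ref{thmq}]
By (\ref{eqpalm}), we have $\pi_0=\E[h_+(\xi)]/\E|h(\xi)|$, while $q=\P(\xi\in K)$. Apply Lemma \ref{lemlower} and part (1) of Lemma \ref{lemtotal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcurv}]
Each $H_t$ is a zero-mean Gaussian matrix satisfying (\ref{eqcurv}). We claim that
\[
\E[|\det H_t|\,1(\ind H_t=0)]\ge(2e)^{-d}\,\E|\det H_t|.
\]
If $\det H_t=0$ almost surely, both sides vanish. Otherwise, Lemma \ref{lemlower} and part (2) of Lemma \ref{lemtotal} bound the ratio of the two expectations from below by $e^{-3d/2}(e/4)^{d/2}=(2e)^{-d}$. Integrate over $\mathcal M$ in local coordinates, using Proposition \ref{propKR}.
\end{proof}

\subsection{Upper bounds}\label{secupper}
The inequality of Talagrand (1996) states the following. If the law of a random vector $V$ in $\R^m$ has finite relative entropy $\mathcal D$ with respect to standard Gaussian measure, then $V$ can be coupled with $\xi$ so that $\E|V-\xi|^2\le2\mathcal D$.

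\begin{lemma}\label{lemtransport}
Let $g\ge0$ be measurable with at most polynomial growth, let $M$ be symmetric positive definite, and let $G$ be integrable for standard Gaussian measure. Suppose that, for all $y$ and all $x$ with $g(x)>0$,
\begin{equation}\label{eqdual}
\log g(x)-\tfrac12|x|^2+x^TMy-\tfrac12|y|^2\le G(y).
\end{equation}
Then $\E[g(\xi)]\le e^{\E G(\xi)}/\det M$.
\end{lemma}

\begin{proof}
We may assume $Z=\E[g(\xi)]>0$. Let $U$ have density $g/Z$ with respect to standard Gaussian measure. By a change of variables, the law of $MU$ has the finite relative entropy
\[
\mathcal D=\E[\log g(U)-\tfrac12|U|^2+\tfrac12|MU|^2]-\log(Z\det M).
\]
Couple $MU$ with $\xi$ so that $\mathcal D\ge\frac12\E|MU-\xi|^2$. Then
\[
\log(Z\det M)\le\E[\log g(U)-\tfrac12|U|^2+U^TM\xi-\tfrac12|\xi|^2]\le\E G(\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemf}
The function $f(r)=\max_{\lambda>0}(\log\lambda-\lambda^2/2+r\lambda)$ is increasing and satisfies
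\[
f(r)+f(-r)=\frac{r^2}2-1\quad(r\in\R),\qquad f(r)-f(-r)\le\frac{r^2}2+2r\quad(r\ge0).
\]
\end{lemma}

\begin{proof}
The maximizer $\lambda(r)=(r+\sqrt{r^2+4})/2$ solves $r\lambda=\lambda^2-1$. Thus $f(r)=\log\lambda(r)+\lambda(r)^2/2-1$ and $f'(r)=\lambda(r)>0$. The identity follows from $\lambda(r)\lambda(-r)=1$ and $\lambda(r)^2+\lambda(-r)^2=r^2+2$. The derivative of $f(r)-f(-r)$ is $\sqrt{r^2+4}$, which is at most $r+2$ for $r\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmindex} and of the upper bounds in Theorems \ref{thmmain} and \ref{thmq}]
(1) Take $M=I+(\sqrt2-1)B$. By convexity, $1+(\sqrt2-1)b\ge2^{b/2}$ for $b\in[0,1]$. Since $\sum_ib_i=d$,
\begin{equation}\label{eqdetM}
\det M\ge2^{d/2}.
\end{equation}
Given $x$ and $y$, let $X=H(x)$ and $Y=H(y)$ have eigenvalues $\lambda_1\le\cdots\le\lambda_d$ and $\mu_1\le\cdots\le\mu_d$. We use (\ref{eqcontract}) and the inequality $\langle X,Y\rangle\le\sum_j\lambda_j\mu_j$ [Hoffman and Wielandt (1953)] to obtain
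\begin{align}
-\tfrac12|x|^2+x^TMy-\tfrac12|y|^2
&=-\tfrac12|x-y|^2+(\sqrt2-1)\langle X,Y\rangle\nonumber\\
&\le-\tfrac12\|X-Y\|^2+(\sqrt2-1)\langle X,Y\rangle\nonumber\\
&\le\sum_{j=1}^d\bigl(-\tfrac12\lambda_j^2+\sqrt2\,\mu_j\lambda_j\bigr)-\tfrac12\|Y\|^2.\label{eqspec}
\end{align}

(2) Let $g(x)=|h(x)|\,1[\ind H(x)\le k]$, and write $\mu^-=\max(-\mu,0)$. If $g(x)>0$, then $\lambda_j>0$ for $j>k$. The quantity $\log|\lambda_j|-\lambda_j^2/2+\sqrt2\,\mu_j\lambda_j$ is therefore at most $f(\sqrt2\,\mu_j)$ for $j>k$. For $j\le k$, by Lemma \ref{lemf}, it is at most
\[
f(\sqrt2\,|\mu_j|)\le f(\sqrt2\,\mu_j)+(\mu_j^-)^2+2\sqrt2\,\mu_j^-.
\]
By (\ref{eqspec}), condition (\ref{eqdual}) holds with
\[
G(y)=\sum_{j=1}^df(\sqrt2\,\mu_j)-\tfrac12\|Y\|^2+\sum_{j\le k}[(\mu_j^-)^2+2\sqrt2\,\mu_j^-].
\]
This function is continuous and has at most quadratic growth.

(3) Now set $y=\xi$. The matrices $Y$ and $-Y$ have the same law, and $\E\|Y\|^2=d$. The identity in Lemma \ref{lemf} gives
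\[
\E\sum_{j=1}^df(\sqrt2\,\mu_j)=\frac12\,\E\sum_{j=1}^d(\mu_j^2-1)=0.
\]
By the same symmetry and Lemma \ref{lemtotal}, we have $\E\sum_j(\mu_j^-)^2=d/2$ and $\E\sum_j(\mu_j^-)^4\le3d/2$. The Cauchy--Schwarz inequality yields
\[
\E\sum_{j\le k}[(\mu_j^-)^2+2\sqrt2\,\mu_j^-]\le\sqrt{3kd/2}+2\sqrt{kd}\le\frac{13}4\sqrt{kd}.
\]
Thus $\E G(\xi)\le-d/2+\frac{13}4\sqrt{kd}$. By Lemma \ref{lemtransport} and (\ref{eqdetM}),
\[
\E[|\det H|\,1(\ind H\le k)]\le2^{-d/2}e^{-d/2}\exp\Bigl(\frac{13}4\sqrt{kd}\Bigr).
\]
Dividing by $\E|\det H|\ge e^{-d/2}$ proves the bound in Theorem \ref{thmindex}. Its last assertion holds because $\frac12\log2-\frac{13}{40}>\frac1{50}$. The case $k=0$ is the upper bound in Theorem \ref{thmmain}.

(4) For Theorem \ref{thmq}, take $g=1_K$. When $\lambda>0$ we have $-\lambda^2/2+\sqrt2\,\mu\lambda\le\max(\mu,0)^2$. By (\ref{eqspec}), condition (\ref{eqdual}) holds with $G(y)=\sum_j\max(\mu_j,0)^2-\|Y\|^2/2$. Symmetry gives $\E G(\xi)=0$, so $q\le1/\det M\le2^{-d/2}$.
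\end{proof}

\subsection{Sharpness and examples}\label{secexproofs}

\begin{proof}[Proof of the last assertion of Theorem \ref{thmq}]
In the notation of Example \ref{exiso}, for any $0<s<2$,
\[
q=\P[\zeta>\lambda_{\max}(W)]\le\P(\zeta>s\sqrt d)+\P[\lambda_{\max}(W)\le s\sqrt d].
\]
The first term is at most $e^{-s^2d/2}$. The empirical spectral measure of $W/\sqrt d$ satisfies a large deviation principle at speed $d^2$, with a good rate function vanishing only at the semicircle law on $[-2,2]$ [Ben Arous and Guionnet (1997)]. The probability measures supported on $(-\infty,s]$ form a closed set that excludes this law. Hence the second term is at most $e^{-c_sd^2}$ for large $d$, with $c_s>0$. Letting $s\uparrow2$ gives $\limsup d^{-1}\log q\le-2$, which matches the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfour}]
The field is stationary and smooth, and its frequencies span $\R^3$, so (C1) holds. We have $H=\sum_{i=1}^4\xi_iv_iv_i^T$, and any three of the $v_i$ have determinant $\pm1$. By (\ref{eqCB}),
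\[
\det H=\xi_1\xi_2\xi_3\xi_4\sum_{i=1}^4\varepsilon_ir_i,\qquad r_i=1/|\xi_i|,\quad\varepsilon_i=\operatorname{sign}\xi_i.
\]
Condition on the $r_i$, relabel them so that $r_1>r_2>r_3>r_4$, and put $s=\sum_ir_i$. The 16 sign patterns are equally likely. Let $S$ be the sum of $|\sum_i\varepsilon_ir_i|$ over all patterns, and let $S_0$ be the same sum over those for which $H$ is positive definite. By (\ref{eqpalm}), it suffices to show that $8S_0\ge S$ almost surely, with strict inequality on an event of positive probability.

If all signs are positive, then $H$ is positive definite. If exactly one is negative, then $H$ is a rank-one perturbation of a positive definite matrix. It then has at least two positive eigenvalues, and it is positive definite whenever $\det H>0$.

Suppose $r_1>s/2$. The sign of $\sum_i\varepsilon_ir_i$ is always $\varepsilon_1$, so $S=16r_1$. The patterns $(+,+,+,+)$ and $(-,+,+,+)$ both give positive definite matrices. Thus $S_0\ge s+(2r_1-s)=S/8$.

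Suppose instead $r_1<s/2$, an event of positive probability. The two constant patterns contribute $2s$ to $S$. The eight patterns with one exceptional sign contribute $2\sum_i(s-2r_i)=4s$. The six remaining patterns contribute
\[
2[2(r_1-r_4)+|r_1+r_4-r_2-r_3|]=2\max(4r_1-s,\,s-4r_4)<2s.
\]
Hence $S<8s\le8S_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrates}]
By Example \ref{exadd}, the sequence $\pi^+(d)$ is supermultiplicative and $\pi^-(d)$ is submultiplicative. Fekete's lemma gives the existence of the limits, with $\rho^+=\sup_d\pi^+(d)^{1/d}$. Proposition \ref{propfour} then gives $\rho^+\ge\pi^+(3)^{1/3}>1/2$. The remaining inequalities follow from Theorem \ref{thmmain}.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aazami, A. and Easther, R. (2006). Cosmology from random multifield potentials. \textit{J. Cosmol. Astropart. Phys.} 2006(03) 013.

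Adler, R. J. and Taylor, J. E. (2007). \textit{Random Fields and Geometry}. Springer, New York.

Aza\"is, J.-M. and Wschebor, M. (2009). \textit{Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken, NJ.

Bardeen, J. M., Bond, J. R., Kaiser, N. and Szalay, A. S. (1986). The statistics of peaks of Gaussian random fields. \textit{Astrophys. J.} \textbf{304} 15--61.

Ben Arous, G., Bourgade, P. and McKenna, B. (2024). Landscape complexity beyond invariance and the elastic manifold. \textit{Comm. Pure Appl. Math.} \textbf{77} 1302--1352.

Ben Arous, G. and Guionnet, A. (1997). Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \textit{Probab. Theory Related Fields} \textbf{108} 517--542.

Bolley, F., Gentil, I. and Guillin, A. (2018). Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities. \textit{Ann. Probab.} \textbf{46} 261--301.

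Bray, A. J. and Dean, D. S. (2007). Statistics of critical points of Gaussian fields on large-dimensional spaces. \textit{Phys. Rev. Lett.} \textbf{98} 150201.

Cheng, D. and Schwartzman, A. (2018). Expected number and height distribution of critical points of smooth isotropic Gaussian random fields. \textit{Bernoulli} \textbf{24} 3422--3446.

Cheng, D., Yu, Z. and Cao, G. (2026). Peak intensities of general Gaussian fields on Riemannian surfaces: trace reduction, singular jet laws, and stability. arXiv:2611.39175.

Dauphin, Y. N., Pascanu, R., Gulcehre, C., Cho, K., Ganguli, S. and Bengio, Y. (2014). Identifying and attacking the saddle point problem in high-dimensional non-convex optimization. In \textit{Advances in Neural Information Processing Systems} \textbf{27}.

Dean, D. S. and Majumdar, S. N. (2006). Large deviations of extreme eigenvalues of random matrices. \textit{Phys. Rev. Lett.} \textbf{97} 160201.

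Easther, R., Guth, A. H. and Masoumi, A. (2016). Counting vacua in random landscapes. arXiv:1612.05224.

Fyodorov, Y. V. (2004). Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices. \textit{Phys. Rev. Lett.} \textbf{92} 240601.

Fyodorov, Y. V. and Williams, I. (2007). Replica symmetry breaking condition exposed by random matrix calculation of landscape complexity. \textit{J. Stat. Phys.} \textbf{129} 1081--1116.

Hoffman, A. J. and Wielandt, H. W. (1953). The variation of the spectrum of a normal matrix. \textit{Duke Math. J.} \textbf{20} 37--39.

Kuriki, S., Matsubara, T. and Iso, S. (2026). Expected number density of critical points of smooth Gaussian random fields in arbitrary dimensions. arXiv:2607.23903.

Lewis, D. R. (1978). Finite dimensional subspaces of $L_p$. \textit{Studia Math.} \textbf{63} 207--212.

Longuet-Higgins, M. S. (1957). The statistical analysis of a random, moving surface. \textit{Philos. Trans. Roy. Soc. London Ser. A} \textbf{249} 321--387.

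Nelson, E. (1973). The free Markoff field. \textit{J. Funct. Anal.} \textbf{12} 211--227.

O'Donnell, R. (2014). \textit{Analysis of Boolean Functions}. Cambridge Univ. Press, New York.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \textit{Geom. Funct. Anal.} \textbf{6} 587--600.

\endgroup
\end{document}
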